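\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\divi}{div}

\begin{document}

\begin{center}
{\Large\bf The revised Nash problem and quotient singularities}
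\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a negative answer to the revised Nash problem of Johnson and Koll\'ar. Our counterexample is an isolated threefold singularity, the quotient of a toric singularity by an involution, with a very essential divisor that does not come from a component of the space of arcs. We also determine the dimensions in which Nash's original question has a positive answer for the quotient singularities $\C^n/G$. With essential divisors defined by analytic resolutions, the Nash map is bijective for all of them if and only if $n\leq 2$, for all Gorenstein ones if and only if $n\leq 3$, and for all isolated ones if and only if $n$ is prime.
\end{abstract}

\section{Introduction}

In \cite{Nash} Nash attaches a divisor over a variety $X$ to each irreducible component of the space of arcs through $\Sing X$. We call these the Nash divisors. They are essential: their centers on any resolution are irreducible components of the preimage of $\Sing X$. Nash asked whether every essential divisor arises in this way, that is, whether the Nash map is bijective.

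The answer is yes for toric varieties, by Ishii and Koll\'ar \cite{IK}. It is yes for quotient surface singularities by Pe Pereira \cite{PP}, and for all surfaces by Fern\'andez de Bobadilla and Pe Pereira \cite{FP}. In any dimension, de Fernex and Docampo \cite{dFD} prove that the exceptional divisors of a minimal model are Nash divisors. In general the answer is no. Counterexamples were found by Ishii and Koll\'ar in dimensions $\geq 4$, and by de Fernex \cite{dF}, Johnson and Koll\'ar \cite{JK}, and Chen \cite{Chen} in dimension $3$.

To account for the first of these examples, Koll\'ar \cite{Kol} and Johnson and Koll\'ar \cite{JK} propose a smaller target for the Nash map. They test a divisor on more models, allowing $\Q$-factorial singular points from which general arcs can be moved away. A divisor which passes all these tests is called very essential (Definition \ref{def:very}). Their \emph{revised Nash problem} \cite[Problem 38]{JK}, \cite[Problem 16]{Kol} asks whether every very essential divisor over a normal threefold is a Nash divisor; see also the survey \cite{PS}. Our first main result answers this question.

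\begin{itheorem}[Corollaries \ref{cor:hexagon} and \ref{cor:triangle}]\label{thm:A}
The revised Nash problem has a negative answer: there is a normal isolated threefold singularity with a very essential divisor which is not a Nash divisor. Moreover, for each odd $d\geq 5$ there is a group $G\subset GL_3(\C)$ of order $2d^2$ such that $\C^3/G$ has at least $(d-1)/2$ such divisors.
\end{itheorem}

In particular the Nash map need not be bijective for a quotient singularity $\C^n/G$. By the results above it is bijective if $G$ is abelian, if $n=2$, or if there is a projective crepant resolution. To our knowledge the general case was open. Our second main result says exactly in which dimensions bijectivity holds.

\begin{itheorem}[Section \ref{sec:quotients}]\label{thm:B}
Let $n\geq 2$. The Nash map is bijective
\begin{enumerate}
\item[(a)] for all quotient singularities of dimension $n$ if and only if $n=2$;
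\item[(b)] for all Gorenstein quotient singularities of dimension $n$ if and only if $n\leq 3$;
\item[(c)] for all isolated quotient singularities of dimension $n$ if and only if $n$ is prime.
\end{enumerate}
\end{itheorem}

For isolated quotients of odd prime dimension by non-cyclic groups, we also list the Nash divisors (Theorem \ref{thm:prime}).

\begin{remark}\hfill
\begin{enumerate}
\item The set of essential divisors depends on which resolutions are allowed \cite{dF}. Following \cite{JK} we allow analytic ones. Our counterexamples do not depend on this choice, since the divisors in question appear on every resolution. The resolutions which we construct for the positive half of (c) are isomorphisms over the smooth locus, but we do not claim that they are projective.
\item For non-isolated singularities one may consider arcs through a given point, as in \cite{JK}, in place of arcs through $\Sing X$. Theorem \ref{thm:A} holds in both versions.
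\end{enumerate}
\end{remark}

All our examples have the form $X=X'/K$, where $X'$ is toric and $K$ has prime order. Consider the divisor attached to a $K$-fixed lattice point $w$ of the cone of $X'$. Any decomposition $w=u+u'$ in the cone deforms the corresponding arcs, as in \cite{IK}. In contrast, a resolution of $X$ on which the divisor does not appear yields, once ramification is excluded, a decomposition of $w$ which is \emph{stable under $K$} (Proposition \ref{prop:symmetric}). So we look for lattice points which can be decomposed, but not symmetrically. To exclude ramification we bound the divisors through the center by means of multiplicities and discrepancies, a method due to de Fernex \cite{dF} and used further in \cite{JK}. The interchange of the two rulings of a node also plays a role in both of those papers.

The positive half of Theorem \ref{thm:B}(c) uses Lejeune-Jalabert's wedges \cite{LJ}, Reguera's curve selection lemma \cite{Reg}, and a theorem of Seb\H{o} \cite{Sebo} on three-dimensional cones.

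\subsection{Notation}\label{sec:notation}

We work over $\C$, and $X$ always denotes a normal affine variety. We write $\ee(\alpha)=\exp(2\pi i\alpha)$.

A \textbf{valuation on $X$} is a valuation $\nu\colon\C(X)^\times\to\Z$ which is non-negative on $\C[X]$. We do not require it to be surjective, or even nonzero. We write $\nu\leq\nu'$ if this inequality holds on $\C[X]$. A \textbf{divisor over $X$} is a prime divisor $E$ on an algebraic resolution, two of these being identified if they have the same valuation $\ord_E$.

A \textbf{model} of $X$ is a normal complex analytic space $Y$ with a proper bimeromorphic morphism to $X$, and a \textbf{resolution} is a smooth model. When studying divisors centered at a point, one may replace $X$ here by a neighborhood of that point.

Let $Z$ be the center of $E$ on a model $Y$. Assume that $Y$ is $\Q$-factorial, or that it is smooth at the general point of $Z$. For a prime divisor $F\supset Z$ let $m_F>0$ be the coefficient of $E$ in the pullback of $F$. It is an integer in the smooth case. Then
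\begin{equation}\label{eq:mult}
\ord_E(f)=\sum_{F\supset Z}m_F\ord_F(f)\qquad\text{for all }f\in\C(X)^\times.
\end{equation}
We use $\Q$-factoriality only for the components of divisors of such functions $f$. Thus if $Y$ is algebraic, the word may be taken in either the algebraic or the analytic sense.

\subsection{Combinatorial data}\label{sec:comb}

Let $L$ be a lattice with dual $M$, and let $\sigma\subset L_\R$ be a pointed rational polyhedral cone of full dimension. Put $S=\sigma\cap L$. An element of $S$ is \textbf{decomposable} if it is the sum of two nonzero elements of $S$. The other nonzero elements form the \textbf{Hilbert basis} of $\sigma$. A cone is \textbf{regular} if it is generated by part of a basis of $L$.

We regard elements of $M$ as monomials on the toric variety $\Spec\C[\sigma^\vee\cap M]$. A valuation on this variety has a \textbf{weight} $u\in S$, which records its values on monomials. The \textbf{monomial valuation} $v_u$ takes a sum of monomials to the least of their values. It is the smallest valuation of weight $u$. We need the following two results.

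\begin{theorem}[{\cite[Section 3]{IK}}]\label{thm:IK}
The Nash map of an affine toric variety is bijective. Suppose that the fixed point is an isolated singularity, and let $E$ be a divisor centered there. Suppose that the center of $E$ is a component of the fiber on every algebraic resolution which is an isomorphism away from that point. Then $\ord_E=v_u$, where $u$ is minimal among the interior lattice points of $\sigma$ for the order defined by $\sigma$.
\end{theorem}

\begin{theorem}[\cite{Sebo}, see also \cite{BGS}]\label{thm:Sebo}
A pointed rational cone of dimension $3$ can be subdivided into a fan of regular cones whose generators belong to its Hilbert basis.
\end{theorem}

\section{The arc space side}

\subsection{Nash divisors and wedges}

Let $X_\infty$ be the space of arcs of $X$, and let $X_\infty^Z$ be the set of arcs centered in a closed subset $Z$. For a prime divisor $E$ on an algebraic resolution, let $C(E)\subset X_\infty$ be the closure of the image of the set of arcs centered on $E$. It is irreducible, its generic point induces the valuation $\ord_E$, and it contains every arc which induces $\ord_E$. We call $E$ a \textbf{Nash divisor} if $C(E)$ is an irreducible component of $X_\infty^{\Sing X}$. We call $E$ \textbf{essential} if its center on every resolution is an irreducible component of the preimage of $\Sing X$.

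Suppose that $E$ is centered in $\Sing X$ and is not a Nash divisor, and put $v=\ord_E$. The curve selection lemma (\cite{Reg}, see also \cite[Theorem 3.10]{dFs}) provides an algebraically closed field $k$ and a \textbf{wedge}
\begin{equation}\label{eq:wedge}
\Phi\colon\Spec k[[s,t]]\longrightarrow X
\end{equation}
with the following properties. Its special arc, given by $s=0$, is the generic point of $C(E)$. Its generic arc, defined over $k((s))$, lies in $X_\infty^{\Sing X}\setminus C(E)$.

Let $\pi$ run through the prime elements of $k[[s,t]]$ other than $s$, taken up to units. Define a valuation on $X$ and a positive integer by
\[
v_\pi(f)=\ord_\pi(\Phi^*f),\qquad m_\pi=\ord_t\pi(0,t).
\]

\begin{lemma}\label{lem:wedge}
We have $v(f)=\sum_\pi m_\pi v_\pi(f)$ for all $f\in\C(X)^\times$. For every $\pi$ we have $v_\pi\leq v$ and $v_\pi\neq v$. If $E$ is centered at a closed point $x$, the same statements hold on $\widehat\cO_{X,x}$.
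\end{lemma}

\begin{proof}
If $f\neq0$ is regular then $v(f)$ is finite, so $s$ does not divide $\Phi^*f$. Factoring $\Phi^*f$ into primes and setting $s=0$ gives the formula, and hence the inequality. The valuation $v_t$ is induced by the generic arc, so $v_t\neq 0$ and $v_t\neq v$. If $v_\pi=v$ for some $\pi\neq t$, the formula would give $v_t=0$. For the last statement, note that $\Phi$ factors through $\Spec\widehat\cO_{X,x}$, and that $v$ is finite on the nonzero elements of this ring.
\end{proof}

\begin{lemma}\label{lem:toricwedge}
Let $T\to X$ be a dominant morphism from an affine toric variety. Suppose that the wedge \eqref{eq:wedge} lifts to $T$, and that the lifted special arc induces the monomial valuation $v_u$. Then $u$ is decomposable.
\end{lemma}

\begin{proof}
The lift extends each $v_\pi$ to a valuation on $T$, of some weight $u_\pi$. As above, $u=\sum m_\pi u_\pi$. If $u$ were indecomposable, then $u_\pi=u$ for some $\pi$. This gives $v_\pi\geq v$, contrary to Lemma \ref{lem:wedge}.
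\end{proof}

\subsection{Very essential divisors}

\begin{definition}[{\cite[Section 5]{JK}}]\label{def:very}
Let $y\in Y$ be an isolated singular point. A \textbf{sideways deformation} of an arc $\gamma$ centered at $y$ is a morphism $\Psi\colon\Spec\C[[s,t]]\to Y$ which restricts to $\gamma$ on $s=0$, and sends only the closed point to $y$. The singularity is \textbf{arc-wise Nash-trivial} if the general arc in each component of $Y_\infty^y$ has a sideways deformation.

Call a model \textbf{admissible} if its singularities are isolated, $\Q$-factorial and arc-wise Nash-trivial. A divisor centered at $x\in X$ is \textbf{very essential} if its center on every admissible model is an irreducible component of the fiber over $x$.
\end{definition}

The next result shows that the multiplicities in \eqref{eq:mult} remain integers on admissible models.

\begin{proposition}\label{prop:integral}
Let $y\in Y$ be a normal, isolated, arc-wise Nash-trivial singularity, and let $F$ be an effective $\Q$-Cartier Weil divisor. Then every divisor centered at $y$ has an integer coefficient in the pullback of $F$.
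\end{proposition}

\begin{proof}
Arcs and wedges through $y$ depend only on $R=\widehat\cO_{Y,y}$. This ring is the completed local ring of an algebraic variety \cite[Theorem 3.8]{Artin}, so Lemma \ref{lem:wedge} applies. Write $rF=\divi(g)$ near $y$. Call a $\Z$-valued valuation $\nu$ which is non-negative on $R$ \emph{bad} if $r\nmid\nu(g)$. We show that there are no bad valuations.

Fix a resolution of the germ which is an isomorphism away from $y$, and whose fiber over $y$ is a union of prime divisors $E_i$. On it $\divi(g)=r\widetilde F+\sum\ord_{E_i}(g)E_i$, and all terms are Cartier. So if $\nu$ is bad, its center lies on some $E_i$ for which $\ord_{E_i}$ is bad, and then $\ord_{E_i}\leq\nu$. Since there are finitely many $E_i$, it follows that if bad valuations exist, then some $v=\ord_{E_i}$ is minimal among all bad valuations.

If $E_i$ is not a Nash divisor, apply Lemma \ref{lem:wedge} to $g$. One of the $v_\pi$ must be bad, which contradicts minimality.

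If $E_i$ is a Nash divisor, take a general arc $\gamma\in C(E_i)$. Then $\ord_t\gamma^*g=v(g)$, and $\gamma$ has a sideways deformation $\Psi$. As $F$ is Cartier away from $y$, every prime factor of $\Psi^*g$ has multiplicity divisible by $r$. Setting $s=0$ gives $r\mid v(g)$, again a contradiction.
\end{proof}

\begin{remark}
The formulation in \cite{Kol} uses algebraic models, and asks that the general arcs in $Y_\infty^{\Sing Y}$ can be moved off $\Sing Y$, without requiring isolated singularities. For normal threefolds this allows no further models.

Indeed, suppose that such a $Y$ is singular along a curve. We may take $Y$ affine. A minimal model over $Y$ has an exceptional divisor $E$ dominating the curve. Choose a Noether normalization $B\subset\C[Y]$ and $0\neq h\in B$ vanishing on the curve. Then $Y\to Y_1=\Spec(B+h\C[Y])$ is finite and birational, and $Y_1$ is non-normal along $h=0$. By \cite[Theorem 1.1]{dFD}, $E$ is a Nash divisor over both $Y$ and $Y_1$. Let $\Psi$ be a sideways deformation of a general arc in $C(E)\subset Y_\infty$. After replacing $s$ by a power, $\Psi^*h$ has a root $t=\varphi(s)$ with $\varphi(0)=0$. The family $\Psi(s,t+\varphi(s))$ then shows that $C(E)\subsetneq C(H)$ for some component $H$ of $\{h=0\}$. So $E$ is not a Nash divisor over $Y_1$, a contradiction.
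\end{remark}

\section{Quotients of toric varieties}\label{sec:toric}

Throughout this section $X'$ is the toric variety of a cone $\sigma$, as in Section \ref{sec:comb}. Let $K$ be a group of prime order $p$ acting on $X'$. We assume that it takes monomials to scalar multiples of monomials, and that the resulting action on $L$ is nontrivial. Put $X=X'/K$.

\subsection{Ramification}

Write $\C(X')=\C(X)(\delta)$ with $\delta^p\in\C(X)$. A valuation $\nu$ on $X$ is \textbf{ramified} if $p\nmid\nu(\delta^p)$. In that case it has a unique extension to $\C(X')$. This extension has values in $\frac1p\Z$, it is $K$-invariant, and $K$ acts trivially on its residue field. Its weight is a $K$-fixed vector in $\frac1pS$. If $\nu$ is unramified, its extensions are $\Z$-valued. A prime divisor $F$ on a model is called ramified if $\ord_F$ is.

For primitive $w\in S$, let $E'_w$ be the divisor over $X'$ with valuation $v_w$, and let $E_w$ be the divisor over $X$ below it. If $K$ moves $w$, then $v_w$ has $p$ distinct conjugates. If $K$ fixes $w$, then it acts nontrivially on $w^\perp\cap M$, hence on the residue field of $v_w$, and so $E'_w\dashrightarrow E_w$ has degree $p$. In either case $E_w$ is unramified, and $\ord_{E_w}$ is the restriction of $v_w$.

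\begin{lemma}\label{lem:two}
Suppose that the multiplicities $m_F$ in \eqref{eq:mult}, for $E=E_w$, are integers. If some ramified divisor contains $Z$, then the sum of $m_F$ over the ramified $F\supset Z$ is at least $2$.
\end{lemma}

\begin{proof}
If the sum were $1$, then \eqref{eq:mult} for $f=\delta^p$ would show that $E_w$ is ramified.
\end{proof}

\subsection{Decompositions and arcs}

The following deformation is the one used for toric varieties in \cite{IK}.

\begin{lemma}\label{lem:notNash}
Let $w=u+u'$ be primitive, with $u,u'\in S$ nonzero. Let $Z\subset X$ be a closed set containing the center of $v_u$. Then $C(E_w)$ is not an irreducible component of $X_\infty^Z$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the generic point of $C(E_w)$, viewed as an arc over an algebraically closed field $k$. Since $E_w$ is unramified, $\gamma^*\delta^p$ is a $p$-th power in $k((t))$. So $\gamma$ lifts to an arc $\gamma'$ on $X'$, and we may choose the lift to have weight $w$. The assignment
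\[
\chi\longmapsto\gamma'^*(\chi)\Big(\frac{t-s}{t}\Big)^{\langle\chi,u'\rangle}\ \in\ t^{\langle\chi,u\rangle}\,k[s][[t]],\qquad \chi\in\sigma^\vee\cap M,
\]
is multiplicative. It therefore defines a morphism $\mathbb{A}^1_k\to X_\infty^Z$ sending $0$ to $\gamma$. For $s\neq0$ the arc on $X'$ has weight $u$.

Let $f\in\C[X]$ be the product of the $K$-translates of a monomial in the interior of $\sigma^\vee$. Its order is at least $v_w(f)$ on every arc in $C(E_w)$, and equals $v_u(f)<v_w(f)$ on the general member of our family. Thus $\gamma$ is a specialization of an arc in $X_\infty^Z\setminus C(E_w)$.
\end{proof}

\subsection{Decompositions and resolutions}

\begin{definition}
A nonzero $K$-fixed element $w\in S$ is \textbf{$K$-indecomposable} if
\begin{enumerate}
\item[(i)] it is not the sum of two nonzero $K$-fixed elements of $S$, and
\item[(ii)] it is not of the form $\sum_{\rho\in K}\rho u$ with $u\in S$.
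\end{enumerate}
\end{definition}

Note that (i) implies that $w$ is primitive.

\begin{proposition}\label{prop:symmetric}
Let $w$ be $K$-indecomposable, and let $Z$ be the center of $E_w$ on a model $Y$. Suppose that $Y$ is smooth at the general point of $Z$, and that no ramified divisor contains $Z$. Then $Z$ is a divisor.
\end{proposition}

\begin{proof}
Let $Y'$ be the normalization of the main component of $Y\times_XX'$. It is a model of $X'$ with an action of $K$. Near a general point of $Z$ the function $\delta^p$ is a $p$-th power, so $Y'\to Y$ is \'etale there. Hence $Y'$ is smooth at the general point of the center $Z'$ of $E'_w$. For a prime divisor $F\supset Z'$, let $u_F\in S$ be the weight of $\ord_F$. Applying \eqref{eq:mult} on $Y'$ to all monomials gives
\[
w=\sum_{F\supset Z'}m_Fu_F.
\]
Since $K$ fixes $w$, it preserves $Z'$ and permutes the divisors $F$, with $m_{\rho F}=m_F$ and $u_{\rho F}=\rho u_F$. Each orbit therefore contributes a $K$-fixed element of $S$. By (i) only one orbit has a nonzero contribution, and on it $m_F=1$. By (ii) this orbit consists of a single divisor, whose weight is $w$.

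It follows that every monomial $\chi$ with $\langle\chi,w\rangle\geq0$ is holomorphic near the general point of $Z'$. These monomials span the coordinate ring of the toric variety $U$ of the ray $\R_{\geq0}w$, which contains $E'_w$ as a divisor. So the bimeromorphic map $Y'\dashrightarrow U$ is holomorphic near the general point of $Z'$. Its inverse is holomorphic near a general point of $E'_w$, and takes it to a general point of $Z'$. The two maps are thus inverse local isomorphisms. Hence $Z'$ is a divisor, and so is $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}: Symmetric polygons}

\subsection{The construction}

Let $P\subset\R^2$ be a convex rational polygon which is symmetric under $(\alpha,\beta)\mapsto(1-\alpha,\beta)$. Take $L=\Z^3$, and let $\sigma$ be the cone over $P\times\{1\}$. Let $a,b,c$ be the monomials dual to the standard basis, so that a valuation $\nu$ has weight $(\nu(a),\nu(b),\nu(c))$. The involution
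\begin{equation}\label{eq:iota}
\iota\colon(a,b,c)\longmapsto(c/a,\,-b,\,c)
\end{equation}
acts on $L$ by $(\alpha,\beta,\gamma)\mapsto(\gamma-\alpha,\beta,\gamma)$. It preserves $\sigma$, and so acts on $X'$. We are in the situation of Section \ref{sec:toric}, with $K=\langle\iota\rangle$ and $\delta=b$. Write $X=X_P$ for the quotient, and $0\in X$ for the image of the torus fixed point.

\begin{theorem}\label{thm:polygon}
Suppose that $P$ contains the square $[0,1]\times[j,j+1]$, where $j\in\Z$, and put $w=(1,2j+1,2)$.
\begin{enumerate}
\item[(a)] The divisor $E_w$ is centered at $0$, and appears as a divisor on every admissible model. In particular it is very essential.
\item[(b)] If some vertex of the square is interior to $P$, then $C(E_w)$ is not an irreducible component of $X_\infty^{0}$, nor of $X_\infty^{\Sing X}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vector $w$ is $K$-fixed and interior to $\sigma$, so $E_w$ is centered at $0$. A nonzero fixed element of $S$ has $\gamma=2\alpha\geq2$, and $u+\iota u$ always has even second coordinate. Hence $w$ is $K$-indecomposable.

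Let $Y$ be an admissible model, and let $Z$ be the center of $E_w$. Either $Y$ is smooth at the general point of $Z$, or $Z$ is a singular point. In both cases the $m_F$ are integers, in the latter by Proposition \ref{prop:integral}.

\medskip\noindent\emph{Step 1: no ramified divisor contains $Z$.}
Put $r=a^2/c$ and $\phi=(r-r^{-1})^2$. Since $\iota$ inverts $r$, we have $\phi\in\C(X)$. Since $v_w$ is monomial, $v_w(\phi)=0$.

Let $F$ be a ramified divisor. The weight of the extension of $\ord_F$ has non-integral second coordinate, so it is a nonzero vector in $\sigma$. Hence $\ord_F(c)\geq1$. The extension is $\iota$-invariant and $\iota$ acts trivially on its residue field. So $r$ is a unit, with the same residue as $r^{-1}$. Therefore $\ord_F(\phi)>0$.

Suppose that some such $F$ contains $Z$. By Lemma \ref{lem:two}, the ramified divisors contribute at least $2$ to the sum
\[
2=v_w(c)=\sum_{F\supset Z}m_F\ord_F(c).
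\]
So every unramified $F\supset Z$ has $\ord_F(c)=0$. Its extensions then have weight $0$, which gives $\ord_F(\phi)\geq0$. Now \eqref{eq:mult} yields $v_w(\phi)>0$, a contradiction.

\medskip\noindent\emph{Step 2: $Z$ is not a singular point.}
Suppose that $Z=\{y\}$ is singular. By Step 1, every component of $\divi(b^2)$ through $y$ has even multiplicity. By Proposition \ref{prop:integral} and \eqref{eq:mult}, every divisor centered at $y$ is then unramified.

Choose a resolution $\widetilde Y\to Y$ on which $E_w$ is a divisor, and on which its union with the support of $\divi(b^2)$ has simple normal crossings. Then $E_w$ is a smooth compact surface. It is unirational, hence rational and simply connected. If no ramified divisor of $\widetilde Y$ met $E_w$, the double cover defined by $b$ would be \'etale along $E_w$, and so would split over it. This is impossible, because $E'_w\dashrightarrow E_w$ has degree $2$.

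So some ramified divisor meets $E_w$. Blow up a component of their intersection. The new divisor is centered at $y$, and the order of $b^2$ along it is the sum of an even and an odd number. It is therefore ramified, a contradiction.

\medskip
By Steps 1 and 2, Proposition \ref{prop:symmetric} applies. This proves (a). It also shows that $0\in\Sing X$, since otherwise some resolution would be an isomorphism near $0$.

For (b), note that
\[
w=(0,j,1)+(1,j+1,1)=(1,j,1)+(0,j+1,1).
\]
By assumption one of these four summands is interior to $\sigma$, so its valuation is centered at $0$. Now apply Lemma \ref{lem:notNash}.
\end{proof}

\subsection{Examples}

\begin{corollary}\label{cor:hexagon}
Let $P$ be the hexagon with vertices
\[
(0,-1),\quad(1,-1),\quad(2,0),\quad(1,1),\quad(0,1),\quad(-1,0).
\]
Then $X_P$ has an isolated singularity, and $E_{(1,1,2)}$ is very essential but is not a Nash divisor.
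\end{corollary}

\begin{proof}
The edges of $P$ have lattice length one, so $X'$ is smooth away from the fixed point. Apart from this point, $\iota$ preserves exactly three torus orbits: the open orbit and those of the two horizontal edges. The functions $b$, $bc$ and $c/b$ are respectively invertible on them, and $\iota$ changes the sign of each. So $\iota$ acts freely away from the fixed point, and $X_P\setminus\{0\}$ is smooth. Finally $P$ contains $[0,1]^2$, and $(0,0)$ is an interior point.
\end{proof}

\begin{corollary}\label{cor:triangle}
Let $d\geq5$ be odd. Let $G\subset GL_3(\C)$ be the group of order $2d^2$ generated by
\[
A=\{\operatorname{diag}(\zeta_1,\zeta_2,\zeta_3):\zeta_i^d=1,\ \zeta_1\zeta_2\zeta_3^2=1\}
\quad\text{and}\quad(x,y,z)\mapsto(y,x,-z).
\]
Then $\C^3/G$ has at least $(d-1)/2$ very essential divisors which are not Nash divisors.
\end{corollary}

\begin{proof}
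The functions
\[
a=x^{(1+d)/2}y^{(1-d)/2}z,\qquad b=z^d,\qquad c=-xyz^2
\]
are $A$-invariant. Their exponent vectors have determinant $\pm d^2=\pm|A|$, so they form a basis of the lattice of invariant monomials. The last generator of $G$ acts on them by \eqref{eq:iota}. The three coordinate planes have weights $(\frac{1+d}2,0,1)$, $(\frac{1-d}2,0,1)$ and $(1,d,2)$. Hence $\C^3/G=X_P$ for the triangle
\[
P=\{(\alpha,\beta):\beta\geq0,\ |\alpha-\tfrac12|+\beta\leq\tfrac d2\}.
\]
It contains the squares $[0,1]\times[j,j+1]$ for $0\leq j\leq(d-3)/2$. Since $d\geq5$, each of them has a vertex in the interior of $P$.
\end{proof}

\section{Quotient singularities}\label{sec:quotients}

Throughout this section $X=V/G$, where $V=\C^n$ and $G\subset GL(V)$ is finite. We may assume that $G$ contains no pseudo-reflections. Then $X$ has an isolated singularity if and only if $G\neq1$ acts freely on $V\setminus\{0\}$. It is Gorenstein if and only if $G\subset SL(V)$ \cite{Wat}.

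\subsection{Reduction of Theorem \ref{thm:B} to two cases}

We will prove the following theorem in Section \ref{sec:composite}, and treat odd prime dimensions in Section \ref{sec:prime}.

\begin{theorem}\label{thm:composite}
Let $p$ be a prime and $k\geq2$. There is a finite group $G\subset GL_{pk}(\C)$, acting freely away from the origin, with the following property. For every $l\geq0$, some divisor over the singular locus of $(\C^{pk}/G)\times\C^l$ appears on every resolution and is not a Nash divisor. If $k=2$ then $G\subset SL_{2p}(\C)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B} (assuming Theorems \ref{thm:composite} and \ref{thm:prime})]
The case $n=2$ is \cite{PP}. If $G\subset SL_3(\C)$, then $X$ has a projective crepant resolution \cite{BKR}. This is a minimal model over $X$. Its exceptional locus is the preimage of $\Sing X$, and has pure codimension one because $X$ is $\Q$-factorial. Every essential divisor is therefore an exceptional divisor on a minimal model, and so is a Nash divisor by \cite[Theorem 1.1]{dFD}.

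Theorem \ref{thm:composite} with $p=k=2$ gives Gorenstein counterexamples for all $n\geq4$. This proves (b), and together with Corollary \ref{cor:triangle} it proves (a). Taking $l=0$ gives isolated counterexamples for all composite $n$. If $n$ is an odd prime and the singularity is isolated, the Nash map is bijective by Theorem \ref{thm:IK} when $G$ is cyclic, and by Theorem \ref{thm:prime} otherwise. This proves (c).
\end{proof}

In both remaining cases $G$ is a group of monomial matrices, whose diagonal subgroup $A$ has prime index $p$. We apply Section \ref{sec:toric} to $X'=V/A$ and $K=G/A$. Thus $\sigma=\R^n_{\geq0}$ and
\[
L=\{u\in\Q^n:\operatorname{diag}(\ee(u_1),\dots,\ee(u_n))\in A\}.
\]

\subsection{Proof of Theorem \ref{thm:composite}: Composite dimension}\label{sec:composite}

\subsubsection{The group}

Let $q>3p$ be a prime with $q\equiv1\pmod p$, and let $r$ have order $p$ modulo $q$. Consider the compact torus and its subgroup
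\[
\mathbb{T}=\Big\{\xi\in(\R/\Z)^p:\sum\xi_i=0\Big\},\qquad\Gamma=\Big\langle\tfrac1q(1,r,\dots,r^{p-1})\Big\rangle.
\]
Then $\Gamma$ has order $q$, and the cyclic shift of coordinates acts on it as multiplication by $r$.

For large $q$ the subgroup $\Gamma$ is as dense in $\mathbb{T}$ as we like. Indeed, by the pigeonhole principle it contains the class of a very short nonzero rational vector with coordinate sum $0$. The cyclic shifts of this vector span the hyperplane $\sum\xi_i=0$, because $1+x+\dots+x^{p-1}$ is irreducible over $\Q$. So we may fix $q$ and vectors $\xi,\xi'\in\Q^p$, representing nonzero elements of $\Gamma$, such that
\begin{equation}\label{eq:xi}
|\xi_i|<\tfrac1{6p},\qquad\big|\xi'_i-\tfrac1p\big|<\tfrac1{6p}\qquad\text{for all }i.
\end{equation}

Write $\C^{pk}$ as a sum of $k$ blocks $\C^p$. We denote by $(\lambda\,;\mu)$ the vector whose first block is $\lambda$ and whose other blocks all equal $\mu$; a number stands for a constant block. Define two matrices:
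\begin{itemize}
\item $g_1$ is the diagonal matrix attached to the vector $(\xi\,;\xi')$;
\item $g_2$ acts on each block by the cyclic shift, multiplied by $\ee(1/3p^2)$ on the first block and by $\ee(-1/3p^2)$ on the others.
\end{itemize}
They generate a group $G=\langle g_1\rangle\rtimes\langle g_2\rangle$ of order $3p^2q$, with $A=\langle g_1,g_2^p\rangle$. Thus
\[
L=\Z^{pk}+\Z\,(\xi\,;\xi')+\Z\,\big(\tfrac1{3p}\,;-\tfrac1{3p}\big).
\]
An element of prime order is conjugate into $\langle g_1\rangle$ or $\langle g_2^p\rangle$, and so does not have the eigenvalue $1$. Hence $G$ acts freely away from the origin. Its action on the sum of the first two blocks has determinant $1$.

We let $G$ act trivially on $\C^l$, and extend all vectors by zero in those coordinates.

\subsubsection{The divisor}

Consider the $K$-fixed lattice point
\[
w=\Big(\frac{2p-1}{3p}\,;\frac{p+1}{3p}\Big).
\]
By \eqref{eq:xi}, the vector $u=(\xi+\frac1{3p}\,;\xi'-\frac1{3p})\in L$ satisfies $0<u_i<\frac1p\leq w_i$ for $i\leq pk$. So $u$ and $w-u$ are nonzero elements of $S$, and the center of $v_u$ is $\Sing X$.

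\begin{lemma}
The vector $w$ is $K$-indecomposable.
\end{lemma}

\begin{proof}
No nonzero element of $\Gamma$ is fixed by the shift. So the nonzero fixed elements of $S$ with all coordinates less than $1$ are the vectors $(\frac i{3p}\,;1-\frac i{3p})$ for $0<i<3p$. Their two entries add up to $1$, so none of them is a sum of two others. This gives (i). For any $u'\in L$, the entries in the first block of $\sum_\rho\rho u'$ lie in $\frac13\Z$, while $\frac{2p-1}{3p}$ does not. This gives (ii).
\end{proof}

In particular $w$ is primitive, and Lemma \ref{lem:notNash} shows that $E_w$ is not a Nash divisor. Now let $Y$ be a resolution, and let $Z$ be the center of $E_w$. By Proposition \ref{prop:symmetric}, it remains to show that no ramified divisor contains $Z$.

If $g\in G$ has eigenvalues $\ee(\alpha_i)$ with $0\leq\alpha_i<1$, put $\age(g)=\sum\alpha_i$. Looking at the first two blocks, we see that $\age(g)\geq1$ for all $g\neq1$. If $g\notin A$, its eigenvalues on each block are $\ee(\alpha+\frac ip)$ for $0\leq i<p$, where $0<\alpha<\frac1p$. Hence in this case $\age(g)>k(p-1)/2$.

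Let $a(F)$ be the discrepancy over $X$ of a prime divisor $F\subset Y$, and let $g\in G$ be the monodromy of $V\to X$ around $F$. Thus $F$ is ramified if and only if $g\notin A$. Near a general point of $F=\{t=0\}$, eigencoordinates for $g$ pull back to $t^{\alpha_i}$ times holomorphic functions. Pulling back the volume form of $V$ gives $a(F)\geq\age(g)-1$, and gives $a(F)\geq0$ if $g=1$. So $a(F)\geq0$ for all $F$, and $a(F)>k(p-1)/2-1$ for ramified $F$.

Suppose that a ramified divisor contains $Z$. Then $Z$ has codimension at least $2$, since $E_w$ is unramified. So the discrepancy of $E_w$ over $Y$ is at least $1$, and Lemma \ref{lem:two} gives
\[
a(E_w)\ \geq\ 1+\sum_{F\supset Z}m_F\,a(F)\ >\ k(p-1)-1.
\]
On the other hand, $X'\to X$ is \'etale in codimension one and $E_w$ is unramified, so the toric formula for discrepancies gives
\[
a(E_w)=\sum_iw_i-1=p+(k-2)\frac{p+1}3-1\ \leq\ k(p-1)-1.
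\]
This contradiction completes the proof of Theorem \ref{thm:composite}. \qed

\subsection{Odd prime dimension}\label{sec:prime}

From now on $n=p$ is an odd prime, and $G$ is a non-cyclic group acting freely on $V\setminus\{0\}$.

\subsubsection{The group and the blow-up}

The Sylow subgroups of $G$ are cyclic or generalized quaternion \cite[Section 5.3]{Wolf}. The latter cannot occur, because $\dim V$ is odd. By Burnside's theorem \cite[Section 5.4]{Wolf} we then have $G=\langle g_1\rangle\rtimes\langle g_2\rangle$ with $g_2g_1g_2^{-1}=g_1^r$, where the order $m>1$ of $g_1$ is prime to $r-1$ and to the order of $g_2$.

Let $d>1$ be the order of $r$ modulo $m$, and put $A=\langle g_1,g_2^d\rangle$. This is a cyclic subgroup of index $d$. Every character of $A$ occurring in $V$ is faithful, so its $G$-orbit has $d$ elements. Hence $d=p$. So there are coordinates $x_1,\dots,x_p$ in which $A$ is diagonal, and which $g_2$ permutes cyclically up to scalars. In particular $g_2^p$ is a scalar, of some order $N$. After changing the generator we may assume that $g_2^p=\ee(1/N)$. We have $p\mid N$, since otherwise $g_2^N$ would be a non-diagonal element of order $p$, with eigenvalue $1$.

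For $0<j<p$ the number $r^j-1$ is a unit modulo $m$, because $r$ has order $p$ modulo each prime divisor of $m$. This has three consequences:
\begin{itemize}
\item $g_1$ is a commutator, so $\det g_1=1$;
\item every element outside $A$ is conjugate to a power of $g_2$;
\item every element outside the scalar subgroup $\mu_N=\langle g_2^p\rangle$ has $p$ distinct eigenvalues.
\end{itemize}

We may take $\delta=(x_1\cdots x_p)^{N/p}$. Define the \textbf{height} of a vector $u$, and of a valuation $\nu$ on $X$, by
\[
\eta(u)=\frac Np\sum_iu_i,\qquad\eta(\nu)=\frac1p\,\nu(\delta^p).
\]
The height is a positive integer on $S\setminus\{0\}$. The $K$-fixed vectors are the multiples of
\[
w_0=(\tfrac1N,\dots,\tfrac1N)\in S,\qquad\text{and}\qquad\eta(w_0)=1.
\]
A valuation $\nu$ is ramified if and only if $\eta(\nu)\notin\Z$, and then its extension has weight $\eta(\nu)w_0$.

Let $\widetilde V$ be the blow-up of $V$ at the origin, and put $X_1=\widetilde V/G$. The exceptional divisor of $X_1\to X$ is $E_{w_0}$. Since $\widetilde V/\mu_N$ is smooth, the singular points of $X_1$ come from the finitely many lines in $V$ whose stabilizer $H$ is larger than $\mu_N$. Up to the action of $G$, such a line is either a coordinate axis, with $H=A$, or an eigenline of $g_2$, with $H=\langle g_2\rangle$.

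Choose eigencoordinates $y_0,\dots,y_{p-1}$ for $H$, with $y_0\neq0$ on the line. Let $U\subset\widetilde V$ be the chart with coordinates $y_0$ and $y_i/y_0$. Then $U/H$ is an affine toric variety, and $U/H\to X_1$ is \'etale at the origin. For $H=A$ it is given by a subcone of $\sigma$, with the lattice $L$. For $H=\langle g_2\rangle$, the coordinates $y_0^N$ and $y_i/y_0$, suitably ordered, identify it with the cyclic quotient singularity of type $\frac1p(1,1,2,\dots,p-1)$. Its minimal interior lattice points are
\begin{equation}\label{eq:uj}
u^{(j)}=\tfrac1p\big(j,\ \overline{j},\ \overline{2j},\ \dots,\ \overline{(p-1)j}\big),\qquad0<j<p,
\end{equation}
where the bar denotes the residue modulo $p$. Any nonzero summand of $u^{(j)}$ is again of this form, and the last $p-1$ coordinates always add up to $(p-1)/2$. So $u^{(j)}$ is indecomposable. No $x_i$ vanishes on an eigenline of $g_2$, so $\delta$ is locally $y_0^N$ times a unit. Hence the valuation on $X$ attached to $u^{(j)}$ has height $j/p$.

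\begin{theorem}\label{thm:prime}
The Nash divisors and the essential divisors over $X$ coincide. They are:
\begin{enumerate}
\item[(I)] the divisors $E_u$, where $u$ is an element of the Hilbert basis of $\sigma$ lying in the interior of $\sigma$;
\item[(II)] the divisors given by \eqref{eq:uj} at the eigenlines of $g_2$.
\end{enumerate}
\end{theorem}

Since Nash divisors are essential, this follows from Propositions \ref{prop:upper} and \ref{prop:lower} below.

\subsubsection{Symmetric fans}

Call a vector \textbf{positive} if all its coordinates are positive, and let $e_1,\dots,e_p$ be the standard basis. Since $A$ acts freely, an element of $S$ which is not positive lies in $\Z^p$.

\begin{lemma}\label{lem:fan}
Let $w\in S$ be primitive, positive and decomposable. Then $w$ lies in the relative interior of a regular cone $\tau\subset\sigma$ of dimension at least $2$ such that
\begin{enumerate}
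\item[(a)] $\tau\cap\partial\sigma$ is a face of both $\tau$ and $\sigma$, or a union of such faces;
\item[(b)] for $1\neq\rho\in K$, the intersection $\tau\cap\rho\tau$ is a proper face of both $\tau$ and $\rho\tau$.
\end{enumerate}
\end{lemma}

Note that $w$ is not $K$-fixed, since the only primitive fixed vector in $S$ is $w_0$, which has height $1$.

\begin{proof}[Proof for $p=3$]
The cones over the compact faces of the convex hull of $S\setminus\{0\}$ subdivide $\sigma$. The point $w_0$ lies on a compact face, because it minimizes the height. After a star subdivision at $w_0$, the group $K$ freely permutes the cells of positive dimension. So we can triangulate the compact faces $K$-equivariantly, using all their lattice points as vertices.

Let $\kappa$ be the cone over one of the triangles, with vertices $u_1,u_2,u_3$. Let $\lambda$ be the linear function with $\lambda(u_i)=1$. Then $\lambda\geq1$ on $S\setminus\{0\}$, and within $\kappa$ equality holds only at the $u_i$. Hence the proper faces of $\kappa$ are regular. Any element $u$ of the Hilbert basis of $\kappa$ other than the $u_i$ is therefore of the form $\sum c_iu_i$ with $0<c_i<1$. Then $\lambda(u_1+u_2+u_3-u)>1$, so $\lambda(u)<2$. Thus the Hilbert basis of $\kappa$ is contained in that of $\sigma$.

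Apply Theorem \ref{thm:Sebo} to one $\kappa$ in each $K$-orbit, and transport the result by $K$. The proper faces of $\kappa$ are not subdivided. We obtain a $K$-stable regular fan with support $\sigma$, all of whose generators are indecomposable. In particular $\partial\sigma$ is not subdivided, and $w$ does not span a ray. Let $\tau$ be the smallest cone containing $w$. It is not $K$-stable, since otherwise its relative interior would meet the ray through $w_0$. So (a) and (b) hold.
\end{proof}

\begin{proof}[Proof for $p\geq5$]
Call an element of $S$ \emph{allowed} if it is positive or equal to some $e_i$. By a \emph{pair cone} we mean a regular two-dimensional cone with allowed generators $h,h'$ such that $w=h+h'$. At most one generator is not positive, so a pair cone satisfies (a).

\medskip\noindent\emph{Step 1: if $w=u+u'$ with $u,u'$ allowed, then the cone spanned by $u,u'$ contains a pair cone.}
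The vectors $u,u'$ are independent, because $w$ is primitive. The Hilbert basis of the cone they span subdivides it into regular cones, and does not contain $w$. So $w$ is interior to one of these cones. Subdividing repeatedly at the sum of the two generators, we reach a regular cone whose generators add up to $w$. They are allowed, as is every primitive vector in the cone spanned by $u,u'$.

Such a decomposition of $w$ exists. If $w\in\Z^p$, take $w=w_0+(w-w_0)$. Otherwise take any decomposition $w=u+u'$. If $u'$, say, is not positive, then $u'\in\Z^p$ and $u$ is positive, and we use $w=e_i+(w-e_i)$ for an index with $u'_i\geq1$.

\medskip\noindent\emph{Step 2: a consequence of the failure of (b).}
Let $\tau$ be a pair cone for which (b) fails for some $\rho$. We claim that there is a rational vector $y$, not fixed by $K$, with $y,\rho y\in\tau$. Otherwise the nonzero rational cone $\tau\cap\rho^{-1}\tau$ is the ray through $w_0$. As $w_0$ has height $1$, it is then a generator of both $\tau$ and $\rho\tau$, and (b) holds for $\rho$.

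Since $y$ is not fixed and has nonzero height, and $\Q[K]\cong\Q\times\Q(\ee(1/p))$, the vectors $\rho^iy$ for $i\in\Z/p$ form a basis of $\Q^p$.

\medskip\noindent\emph{Step 3: a second pair cone.}
Fix a pair cone $\tau$. We may assume that (b) fails, and we take $\rho$ and $y$ as in Step 2. Then $\tau$ spans the plane $\Pi=\langle y,\rho y\rangle$, and the cone $C=\tau+\rho\tau$ spans $W=\langle y,\rho y,\rho^2y\rangle$. The planes $\Pi$ and $\rho\Pi$ meet in the line through $\rho y\in\tau\cap\rho\tau$. Hence $C\cap\Pi=\tau$ and $C\cap\rho\Pi=\rho\tau$.

Subdivide $C$ as in Theorem \ref{thm:Sebo}, and let $\kappa$ and $\kappa'$ be the smallest cones containing $w$ and $\rho w$. Neither is a ray, because both vectors are decomposable in $C$. If $\kappa\subset\Pi$, then its generators are indecomposable elements of the regular cone $\tau$, so $\kappa=\tau$. Likewise $\kappa'\subset\rho\Pi$ implies $\kappa'=\rho\tau$. These cannot both hold, since then $\tau$ and $\rho\tau$ would be distinct cones of one fan. Replacing $(\rho,y,C)$ by $(\rho^{-1},\rho y,\rho^{-1}C)$ if necessary, we may assume that $\kappa\not\subset\Pi$.

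Let $u$ be a generator of $\kappa$ outside $\Pi$. Then $w=u+u'$, where $u,u'\in C\cap L$ both lie outside $\Pi$. Suppose that one of them is not positive. Then $\tau$ has a generator $e_i$, and this summand is a non-negative integer combination of $e_i$ and $\rho e_i$. The coefficient of $\rho e_i$ is nonzero, and $\rho e_i\notin\Pi$. The other summand is positive, because $w$ is. In this case we replace the decomposition by $w=\rho e_i+(w-\rho e_i)$.

In all cases, Step 1 gives a pair cone $\tau_1$ spanning a plane $\Pi_1\subset W$ with $\Pi_1\cap\Pi=\R w$.

\medskip\noindent\emph{Step 4: $\tau_1$ satisfies (b).}
If not, Step 2 gives $z\neq0$ and $j\not\equiv0$ with $z,\rho^jz\in\tau_1\subset W$. Expand both vectors in the basis $\rho^iy$. After exchanging them if necessary, we have $j\in\{1,2\}$. Since $p\geq5$, the coefficient of $\rho^2y$ in $z$ must vanish. So $z\in\Pi\cap\Pi_1$, and therefore $\rho^jw\in\tau_1$.

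Write $\rho^jw=ch+c'h'$ in terms of the generators of $\tau_1$. Here $c,c'$ are coprime non-negative integers, and $\rho^jw$ has the same height as $w=h+h'$. This forces $c=c'=1$. Thus $w$ is $K$-fixed, a contradiction.
\end{proof}

\subsubsection{Completing the proof of Theorem \ref{thm:prime}}

\begin{proposition}\label{prop:upper}
Every essential divisor over $X$ is of type (I) or (II).
\end{proposition}

\begin{proof}
The divisor $E_{w_0}$ is of type (I). Let $E$ be another essential divisor. Any resolutions of the finitely many singular germs of $X_1$, isomorphisms away from those points, glue to a resolution of $X$. So $E$ must be centered at one of these points, for otherwise its center would be strictly contained in $E_{w_0}$. For the same reason it satisfies the hypothesis of Theorem \ref{thm:IK} on the corresponding $U/H$. Hence either $E$ is of type (II), or $E=E_w$ for a primitive positive $w\in S$.

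Suppose that $w$ is decomposable, and take $\tau$ as in Lemma \ref{lem:fan}. The faces of the cones $\rho\tau$, together with the proper faces of $\sigma$, form a $K$-stable fan. Its toric variety $T$ carries an action of $K$, and $T\to X'$ is an isomorphism over $X'\setminus\{0\}$.

By Nagata's theorem $T$ is a dense open subset of a variety which is proper over $X'$. Take the closure of $T$ in the fiber product of the $K$-translates of this variety, and let $\overline T$ be its normalization. Then $K$ acts on $\overline T$, and the analytic space $\overline T/K$ is a model of $X$ which is an isomorphism over $X\setminus\{0\}$. Resolve it without changing its smooth locus.

The variety $T$ is smooth along the torus orbit of $\tau$, and by (b) no point of this orbit is fixed by $K$. So the image of the orbit lies in the smooth locus of $\overline T/K$. Its closure in our resolution is the center of $E_w$, and has codimension at least $2$. It is contained in the divisor attached to a positive generator of $\tau$, and that divisor lies over $0$. (Such a generator exists: otherwise (a) would give $\tau=\sigma$, which is not regular.) Hence $E_w$ is not essential.
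\end{proof}

\begin{proposition}\label{prop:lower}
Every divisor of type (I) or (II) is a Nash divisor.
\end{proposition}

\begin{proof}
Suppose that such a divisor is not a Nash divisor. Let $v$ be its valuation, and take $\Phi$ and the $v_\pi$ as in Lemma \ref{lem:wedge}. In particular $\eta(v)=\sum m_\pi\eta(v_\pi)$.

Suppose first that no $v_\pi$ is ramified. Then $\eta(v)\in\Z$, so the divisor is some $E_u$ of type (I). Moreover $\Phi^*\delta^p$ is a $p$-th power in $k[[s,t]]$, so $\Phi$ lifts to $X'$. The lifted special arc induces $v_{\rho u}$ for some $\rho\in K$. This contradicts Lemma \ref{lem:toricwedge}.

So some $v_\pi$ is ramified. Let $\eta'$ be the sum of $m_\pi\eta(v_\pi)$ over the ramified $v_\pi$. Then
\[
0<\eta'\leq\eta(v),\qquad\eta'\equiv\eta(v)\pmod\Z.
\]
In type (II) we have $\eta(v)<1$, and so $\eta'=\eta(v)$. In type (I) we have $\eta'\geq1$. Let $f\in\C[X]$ be the product of the $G$-translates of $x_1+\dots+x_p$. It is homogeneous of degree $|G|$, and each factor involves all the variables. A ramified $v_\pi$ has weight $\eta(v_\pi)w_0$, so
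\[
|G|\min_iu_i=v(f)=\sum_\pi m_\pi v_\pi(f)\ \geq\ |G|\,\frac{\eta'}N\ \geq\ \frac{|G|}N.
\]
Thus $u-w_0\in S$, and so $u=w_0$. Again we find that $\eta'=\eta(v)$.

It follows that the unramified $v_\pi$ have height $0$. So all the $v_\pi$ have weights in $\R_{\geq0}w_0$. They are therefore non-negative on the ring of $G$-invariant Laurent polynomials whose terms have non-negative degree. This is the coordinate ring of an affine open subset of $X_1$, and we conclude that $\Phi^*$ maps it into $k[[s,t]]$. Hence $\Phi$ lifts to $X_1$, with the closed point going to the generic point of the center of $v$.

In type (I), this is the generic point of $E_{w_0}$, over which $\widetilde V/A\to X_1$ is \'etale. By Hensel's lemma $\Phi$ lifts to $\widetilde V/A$, and hence to $X'$. Then no $v_\pi$ is ramified, contrary to our assumption.

In type (II), the center is the image of the origin of $U/\langle g_2\rangle$, where the map to $X_1$ is \'etale. So $\Phi$ lifts to this toric variety, with special arc inducing $v_{u^{(j)}}$. As $u^{(j)}$ is indecomposable, this contradicts Lemma \ref{lem:toricwedge}.
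\end{proof}

This completes the proofs of Theorems \ref{thm:prime} and \ref{thm:B}.

\end{document}
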